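\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\def\ve{\varepsilon}
\def\ex{{\rm ex}}
\def\inn{{\rm in}}
\def\M{\mathsf M}
\def\q{\mathsf q}
\def\n{\mathbf n}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[Analyticity and branching of acoustic resonances]{Analyticity and branching of the resonances of a small acoustic inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the acoustic operator with a Lipschitz inclusion of size $\ve$, wave speed $v(\ve)$ and density $\rho(\ve)$. We describe all the resonances which emerge from an eigenvalue, of any multiplicity $m$, of the limiting interior problem. When $v$ is of order $\ve$, we prove that they are analytic in $\ve$ for every shape if and only if $\rho$ is an even analytic function of $v$. The first fractional power which can occur is $\ve^{1+1/m}$ if $\rho(0)>0$ and $\ve^{2+1/m}$ if $\rho(0)=0$; for every $m\ge2$, it does occur for a smooth inclusion diffeomorphic to a ball. Thus the analyticity theorem of Mantile and Posilicano does not extend to multiple eigenvalues. We also prove their conjecture that the Newton potential operator of a generic domain has simple eigenvalues.
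\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\RE^3$ be a bounded Lipschitz domain such that $\Omega$ and $\Omega_\ex:=\RE^3\backslash\overline\Omega$ are connected. If the wave speed and the density equal $v>0$ and $\rho>0$ in $\ve\Omega$, and equal $1$ elsewhere, the acoustic operator $A(\ve)$ acts as $v^2\Delta$ inside $\ve\Omega$ and as $\Delta$ outside, with the transmission conditions
\be\label{bc}
\gamma_0^\ex u=\gamma_0^\inn u\,,\qquad \rho\,\gamma_1^\ex u=\gamma_1^\inn u
\ee
on the Dirichlet and Neumann traces. By a resonance we mean a pole $\kappa$ of the meromorphic continuation of $(-A(\ve)-\kappa^2)^{-1}:L^2_{comp}\to L^2_{loc}$.

Mantile and Posilicano \cite[Theorem 1.2]{MP} consider $\mathcal C^{1,\alpha}$ domains and $\ve$-analytic parameters $v^2$, $\rho$ in four regimes:
\[
1)\ v^2\asymp\ve^2,\ \rho\to1;\quad 2)\ v\to1,\ \rho\asymp\ve^2;\quad 3)\ v^2\asymp\rho\asymp\ve;\quad 4)\ v^2\asymp\ve^2,\ \rho\asymp\ve .
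\]
They construct resonances which are analytic in $\ve$. In cases 1 and 4 these come from a \emph{simple} eigenvalue of the Newton potential operator $N_0$ and of the Neumann Laplacian, respectively. They expect results of the same kind without simplicity, and they conjecture that simplicity is generic for $N_0$. Here we settle both questions.

We use the variables
\[
k:=\ve\kappa\,,\qquad \omega:=\ve\kappa/v\,,
\]
in which the resonances depend on $(v,\rho)$ only. They are symmetric under $\omega\mapsto-\bar\omega$. Let $E_0u$ be the harmonic extension to $\Omega_\ex$, vanishing at infinity, of $u\in H^1(\Omega)$, and set
\[
\mathfrak c(u,\varphi):=\int_{\Omega_\ex}\nabla E_0u\cdot\nabla E_0\varphi\,,\qquad q(u):=\mathfrak c(u,1)\,,\qquad \omega_M^2:=\frac{\mathfrak c(1,1)}{|\Omega|}\,.
\]
For $\rho\ge0$, let $H_\rho$ be the self-adjoint operator in $L^2(\Omega)$ of the form $\int_\Omega\nabla u\cdot\nabla\varphi+\rho\,\mathfrak c(u,\varphi)$. Then $H_0$ is the positive Neumann Laplacian and $H_1=N_0^{-1}$. Fix $\rho_0\ge0$. Given an eigenvalue $\mu_0=\omega_0^2$ of $H_{\rho_0}$, with real orthonormal eigenfunctions $e_1,\dots,e_m$, define
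\[
\mathsf C_{ij}:=\mathfrak c(e_i,e_j)\,,\qquad \q_i:=q(e_i)\,,\qquad
\mathsf D_{ij}:=\sum_{\nu_l\ne\mu_0}\frac{\mathfrak c(e_i,\phi_l)\,\mathfrak c(\phi_l,e_j)}{\nu_l-\mu_0}\,,
\]
where $(\nu_l,\phi_l)$ runs over a real orthonormal eigenbasis of $H_{\rho_0}$. Our first theorem requires no relation between $v$, $\rho$ and $\ve$.

\begin{theorem}\label{T1} Let $\delta:=v+|\rho-\rho_0|$.

$i)$ Given $L>0$, for small $\delta$ every resonance with $|\omega|\le L$ satisfies ${\rm dist}(\omega^2,\sigma(H_{\rho_0}))=O(\delta)$. If $\mu_0>0$ has multiplicity $m$, there are exactly $m$ resonances $\omega_1,\dots,\omega_m$ near $\omega_0>0$, counted with multiplicity, and
\be\label{exp}
\omega_j^2=\begin{cases}\mu_0+\tau_j+O(\delta^{1+1/m})&\rho_0>0\\ \mu_0+\rho\,\big(\tau_j+O(\delta^{1+1/m})\big)&\rho_0=0\,,\end{cases}
\ee
where the $\tau_j$'s are the eigenvalues of
\[
\mathsf X:=\begin{cases}(\rho-\rho_0)\mathsf C-\frac{i\rho_0v\omega_0}{4\pi}\,\q\q^\top&\rho_0>0\\ \mathsf C-\rho\,\mathsf D-\frac{iv\omega_0}{4\pi}\,\q\q^\top&\rho_0=0\,.\end{cases}
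\]
If $v^2$ and $\rho$ are analytic in $\ve$, with values $0$ and $\rho_0$ at $\ve=0$, the $\omega_j$'s are convergent Puiseux series in $\ve$. If $m=1$, then $\omega_1$ is analytic in $(v,\rho)$.

$ii)$ There is $c>0$ such that, whenever $\rho$ and $\beta:=v\sqrt\rho$ are small, the resonances with $|k|<c\min(1,v)$ are exactly $k=\mathcal K(\pm\beta,\rho)$. Here $\mathcal K$ is analytic near $(0,0)$ and, with $\mathsf D$ computed at $\rho_0=\mu_0=0$,
\[
\mathcal K(\beta,\rho)=\beta\,\omega_M\Big(1-\frac{\mathsf D}{2\omega_M^2}\,\rho-i\,\frac{|\Omega|\,\omega_M^3}{8\pi}\,\beta+O(\beta^2+\rho^2)\Big).
\]
\end{theorem}

In each of the cases 1--4, this accounts for all the resonances $\kappa$ in any fixed bounded set.

Suppose now, as in cases 1 and 4, that $v(\ve)$ and $\rho(\ve)$ are analytic at $0$, positive for small $\ve>0$, and $v(0)=0<v'(0)$. Then we can write
\be\label{law}
\rho=R(v)=\rho_0+R_1v+R_2v^2+\dots,
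\ee
and $\kappa_j=v\,\omega_j/\ve$ is analytic in $\ve$ if and only if $\omega_j$ is analytic in $v$. By a \emph{smooth cell} we mean a smooth domain whose closure is diffeomorphic to a closed ball. Our main result is the following.

\begin{theorem}\label{T2} For a given law \eqref{law}, the following are equivalent:

$a)$ for every $\Omega$ and every eigenvalue $\mu_0>0$ of $H_{\rho_0}$, the resonances $\kappa_1,\dots,\kappa_m$ are given by functions analytic at $\ve=0$;

$b)$ the same holds for every smooth cell;

$c)$ $R$ is even.
\end{theorem}

So in case 1 simplicity is superfluous if $\rho\equiv1$, but not if $\rho'(0)\ne0$. In case 4 there is no choice of the material parameters for which it is superfluous.

One can also say how early analyticity may fail. Along \eqref{law}, the matrix $\mathsf X$ is analytic in $v$ and diagonalizable at $v=0$. Its eigenvalues are therefore affine in $v$ up to $O(v^{1+1/m})$, see \cite[Section II.2.3]{Kato}, and \eqref{exp} gives
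\be\label{rem}
\omega_j^2=\begin{cases}\mu_0+a_jv+O(v^{1+1/m})&\rho_0>0\\ \mu_0+a_jv+a_j'v^2+O(v^{2+1/m})&\rho_0=0\,.\end{cases}
\ee

\begin{theorem}\label{T3} Let $m\ge2$, $\rho_0\ge0$ and $R_1\ne0$, with $R_1>0$ if $\rho_0=0$. There are a smooth cell and an eigenvalue $\mu_0>0$ of $H_{\rho_0}$ of multiplicity $m$ with the following property. For every law \eqref{law} with these $\rho_0$ and $R_1$, excluding at most one value of $R_2$, each of the $m$ remainders in \eqref{rem} has exactly the indicated order.
\end{theorem}

Finally, the conjecture on $N_0$ is true.

\begin{theorem}\label{T4} Let $r\ge1$ be an integer and $\mathcal U:=\{V\in\mathcal C_b^r(\RE^3,\RE^3):\|DV\|_\infty<1\}$. The set of those $V$ for which all the eigenvalues of the Newton potential operator of $({\rm id}+V)(\Omega)$ are simple is a dense $G_\delta$ in $\mathcal U$.
\end{theorem}

Let us compare with earlier work other than \cite{MP}. For $v=\ve$ and $\rho=1$, localization and first-order expansions without simplicity are in \cite{Body}. The Minnaert pair in Theorem \ref{T1} $ii)$ has been studied, at fixed $v$, in \cite{AFGLZ} and \cite{LS1}. Feppon and Ammari \cite{FA} prove analyticity in $\sqrt\rho$ for systems of bubbles whose capacitance matrix has simple eigenvalues. Still at fixed $v$, the resonances near possibly multiple Neumann eigenvalues are expanded as $\rho\to0$ in \cite{LS2} and \cite{ALLSU}; our $\mathsf X$ is a low-frequency relative of the frequency-dependent capacitance matrix of \cite{ALLSU}. Exceptional points in arrays of resonators are studied in \cite{AHL} and \cite{Alex}. Theorem \ref{T1} follows from a reduction of a familiar kind, based on the exterior Dirichlet-to-Neumann map. The main new contributions are Theorems \ref{T2} and \ref{T3}.

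The implication $c)\Rightarrow a)$ adapts Rellich's argument for self-adjoint families \cite[Section II.6]{Kato}: if $R$ is even, the roots $\omega_j$ are real for imaginary $v$. The converse, and Theorem \ref{T3}, require prescribing several Taylor coefficients of an effective matrix by choosing the shape. For this we borrow Colin de Verdi\`ere's idea \cite{CdV} that a spectral degeneracy which is attained transversally survives singular perturbations of the geometry. We check transversality on unions of shells and balls, and then turn these into cells. Theorem \ref{T4} follows the classical splitting scheme of \cite{Henry}.

\section{Notation and definitions}
We refer to \cite{McLe} for Sobolev spaces and layer operators. In the proofs we also use bounded Lipschitz open sets $\Omega$ for which $\Omega$ or $\Omega_\ex$ is disconnected.

\smallskip\noindent$\bullet$ $\Gamma:=\partial\Omega$; $\n$ is the normal pointing out of $\Omega$ and $\nabla_\Gamma$ is the tangential gradient.

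\smallskip\noindent$\bullet$ All forms are \emph{bilinear}; in particular $(u,\varphi):=\int u\varphi$. Functions in $L^2(\Omega)$ are extended by zero.

\smallskip\noindent$\bullet$ $B\supset\overline\Omega$ is a fixed ball, centered at $0$, of radius $r_B$.

\smallskip\noindent$\bullet$ $T_k:H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ maps the trace of an outgoing solution of $(\Delta+k^2)U=0$ outside $B$ to $-\partial_rU$. It is symmetric, analytic near $k=0$ and real for imaginary $k$. On spherical harmonics of degree $j$ it equals $r_B^{-1}-ik$ if $j=0$ and $(j+1)r_B^{-1}+O(k^2)$ if $j\ge1$.

\smallskip\noindent$\bullet$ $\mathcal H_j$ is the space of real spherical harmonics of degree $j$.

\smallskip\noindent$\bullet$ We write $x=(x',x_3)$. A function on a subset of $\RE^3$ is \emph{odd} if it changes sign under the half-turn $(x',x_3)\mapsto(-x',x_3)$.

\smallskip\noindent$\bullet$ For an analytic germ $F$ at a real point, $F^*$ is the germ with conjugate coefficients. In one variable, $[F]_j$ is the $j$-th Taylor coefficient. A \emph{unit} is a germ which does not vanish at the base point.

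\section{The effective matrix}
For $U,U'\in H^1(B)$ let
\[
\mathfrak e_k(U,U'):=\int_{B\backslash\Omega}(\nabla U\cdot\nabla U'-k^2UU')+\int_{\partial B}(T_kU)\,U'\,.
\]
On $X_0:=\{U\in H^1(B):U|_\Omega=0\}$, the form $\mathfrak e_0$ is the Dirichlet integral over $\RE^3$ of the harmonic continuation. By Sobolev's inequality it is coercive, with a constant depending on $B$ only. Hence, for small $k$, each $u\in H^1(\Omega)$ has a unique extension $E_ku$ with $\mathfrak e_k(E_ku,X_0)=0$. It is analytic in $k$, and $\|E_ku-E_0u\|_{H^1(B)}\le C_B|k|\,\|E_0u\|_{H^1(B)}$. Set
\[
\mathfrak c_k(u,\varphi):=\mathfrak e_k(E_ku,E_k\varphi)\,,\qquad
\mathfrak h_{\rho,k}(u,\varphi):=\int_\Omega\nabla u\cdot\nabla\varphi+\rho\,\mathfrak c_k(u,\varphi)\,.
\]
Since $\partial_kE_ku\in X_0$ and the mean of $E_0u$ on $\partial B$ is $q(u)/(4\pi r_B)$, we get
\be\label{ck}
\mathfrak c_k(u,\varphi)=\mathfrak c(u,\varphi)-\frac{ik}{4\pi}\,q(u)q(\varphi)+O(k^2)\,.
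\ee
Moreover,
\be\label{K}
\|E_0u\|^2_{H^1(B)}\le K\big(\mathfrak h_{\rho_0,0}(u,\bar u)+\|u\|^2_{L^2(\Omega)}\big)\,.
\ee
If $\rho_0>0$, then $K$ depends only on $B$ and $\rho_0$. If $\rho_0=0$, by Dirichlet's principle it depends only on $B$ and on the norm of an extension operator $H^1(\Omega)\to H^1(\RE^3)$.

Let $H(\rho,k)$ be the operator of $\mathfrak h_{\rho,k}$ in $L^2(\Omega)$. By \eqref{K} and a Neumann series,
\[
G_\Omega(\rho,k):=(H(\rho,k)+1)^{-1}\oplus0\quad\text{on }L^2(B)=L^2(\Omega)\oplus L^2(B\backslash\Omega)
\]
is compact, analytic and of norm at most $2$ in a complex neighborhood of $(\rho_0,0)$ which depends only on $B,\rho_0,K$.

\begin{lemma}\label{red} For $(\rho,k)$ in this neighborhood, with $\rho>0$, the point $k=v\omega$ is a resonance if and only if $\omega^2\in\sigma(H(\rho,k))$.
\end{lemma}
\begin{proof} By scaling, take $\ve=1$. For ${\rm Im}\,k>0$ and $f\in L^2(B)$, the restriction to $B$ of $U=(-A(1)-k^2)^{-1}f$ is characterized by
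\be\label{b}
\mathfrak b(U,U'):=\int_\Omega(\nabla U\cdot\nabla U'-\omega^2UU')+\rho\,\mathfrak e_k(U,U')=\big((v^{-2}\chi_\Omega+\rho\chi_{\Omega_\ex})f,U'\big)
\ee
for all $U'\in H^1(B)$. The form $\mathfrak b$ defines an analytic Fredholm family $H^1(B)\to H^1(B)'$, and $L^2(B)$ is dense in $H^1(B)'$. So the poles of the truncated resolvent, which are the resonances, are the points where this family is not invertible. In the decomposition $H^1(B)=E_kH^1(\Omega)\oplus X_0$ it is block diagonal, with blocks $\mathfrak h_{\rho,k}-\omega^2$ and $\rho\,\mathfrak e_k|_{X_0}$. The latter is invertible.
\end{proof}

Let $I\subset(-1,\infty)$ be a bounded interval containing $m$ eigenvalues of $H_{\rho_0}$, none at its ends, and let $P=P(\rho,k)$ be the corresponding Riesz projection of $H(\rho,k)$. Choose real $e_1,\dots,e_m\in L^2(B)$ whose images under $P(\rho_0,0)$ are independent. Near $(\rho_0,0)$ define
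\[
\mathsf S_{ij}:=(e_i,Pe_j)\,,\qquad u_j:=\sum_i(\mathsf S^{-1/2})_{ij}Pe_i\,,\qquad \M_{ij}(\rho,k):=\mathfrak h_{\rho,k}(u_i,u_j)\,.
\]
Then $(u_i,u_j)=\delta_{ij}$, and the \emph{effective matrix} $\M$ represents $H(\rho,k)$ on ${\rm ran}\,P$. It is analytic and symmetric, and it is real for real $\rho$ and imaginary $k$. By Lemma \ref{red}, the resonances coming from $I$ are the roots of
\be\label{det}
\det\big(\omega^2-\M(\rho,v\omega)\big)=0\,.
\ee
We count them with their order as roots; by the block decompositions above, this is the Gohberg--Sigal multiplicity for the family \eqref{b}. Testing $\mathfrak h_{\rho,0}$ against $1$, we also obtain
\be\label{q}
\rho\,\q_i(\rho)=\sum_j\M_{ij}(\rho,0)\int_\Omega u_j(\rho,0)\,,\qquad \q_i(\rho):=q(u_i(\rho,0))\,.
\ee

\begin{remark}\label{odd} If $\Omega$ is invariant under the half-turn, the construction can be restricted to odd functions. For these $q(u)=0$, so by \eqref{ck} the derivatives $\partial_ku_j$ and $\partial_k\M$ vanish at $k=0$.
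\end{remark}

\section{Expansions of the resonances}
\begin{proof}[Proof of Theorem \ref{T1}] The localization in $i)$ follows from Lemma \ref{red}, since $G_\Omega(\rho,v\omega)$ is within $O(\delta)$ of the self-adjoint operator $G_\Omega(\rho_0,0)$.

Let $I$ isolate $\mu_0$ and let the $e_j$'s be its eigenfunctions. We expand the identity $(\M-\mu_0)_{ij}=(\mathfrak h_{\rho,k}-\mu_0)(u_i,u_j)$, using \eqref{ck} and $(\mathfrak h_{\rho_0,0}-\mu_0)(e_j,\cdot)=0$. If $\rho_0=0$, we also use $u_j(0,k)=e_j$ and
\[
\partial_\rho u_j(0,0)=-\sum_{\nu_l\neq\mu_0}\frac{\mathfrak c(\phi_l,e_j)}{\nu_l-\mu_0}\,\phi_l\,.
\]
Put $\iota:=0$ if $\rho_0>0$ and $\iota:=1$ if $\rho_0=0$. The result is $\M=\mu_0+\rho^\iota\,\mathsf N$, where $\mathsf N$ is analytic and, up to $O(|\rho-\rho_0|^2+|k|^2)$,
\be\label{N}
\mathsf N(\rho,k)=\begin{cases}(\rho-\rho_0)\mathsf C-\frac{i\rho_0k}{4\pi}\,\q\q^\top&\rho_0>0\\ \mathsf C-\rho\,\mathsf D-\frac{ik}{4\pi}\,\q\q^\top&\rho_0=0\,.\end{cases}
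\ee

Let $\mu_0>0$. At $\delta=0$, equation \eqref{det} has a root of order $m$ at $\omega_0$. Weierstrass' preparation theorem gives the count, the analyticity for $m=1$ and, since $v$ is analytic in $\ve^{1/2}$, the Puiseux series.

Write $\omega^2=\mu_0+\rho^\iota z$. For $z$ within $O(\delta)$ of $\sigma(\mathsf X)$ we have $\omega-\omega_0=O(\delta)$, so \eqref{det} reads $\det(z-\mathsf X-\mathsf R(z))=0$, with $\mathsf R$ analytic and $O(\delta^2)$. Since $\mathsf X$ is Hermitian up to $O(\delta)$, the nilpotent part of its Schur form is $O(\delta)$. This gives Henrici's bound
\[
\|(z-\mathsf X)^{-1}\|\le C\sum_{j=0}^{m-1}\delta^{j}\,{\rm dist}(z,\sigma(\mathsf X))^{-j-1}\,.
\]
For large $C'$ it follows that $\|(z-\mathsf X)^{-1}\mathsf R(z)\|<1$ on the boundary of the union of the discs $|z-\tau_j|<C'\delta^{1+1/m}$. By the argument principle, each component of this union contains as many roots as eigenvalues of $\mathsf X$. This proves \eqref{exp}.

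For $ii)$, take $\rho_0=\mu_0=0$ and $e_1=|\Omega|^{-1/2}$, so that $\mathsf C=\omega_M^2$ and $\q^2=|\Omega|\omega_M^4$. When $|k|,|\omega|<c$, the resonance condition is $k^2=\beta^2\mathsf N(\rho,k)$, that is, $k=\pm\beta\,\mathsf N(\rho,k)^{1/2}$. For each sign there is exactly one solution with $|k|<c$. It is analytic in $(\beta,\rho)$ and of size $O(\beta)$, hence smaller than $c\min(1,v)$. Its expansion follows from \eqref{N}.
\end{proof}

\begin{remark} In case 3, with $v^2=\ve(v_0^2+v_1^2\ve+\dots)$ and $\rho=\ve(\rho_*+\rho_1\ve+\dots)$, we get the coefficient left implicit in \cite{MP}:
\[
\kappa=\pm v_0\sqrt{\rho_*}\,\omega_M\Big(1+\frac\ve2\Big(\frac{v_1^2}{v_0^2}+\frac{\rho_1}{\rho_*}-\frac{\rho_*\mathsf D}{\omega_M^2}\Big)\Big)-i\,\frac{|\Omega|}{8\pi}\,v_0^2\rho_*\omega_M^4\,\ve+O(\ve^2)\,.
\]
In case 4, with $v^2=\ve^2(v_0^2+v_1^2\ve+\dots)$, the same $\rho$ and $m=1$,
\[
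\kappa=v_0\omega_0+\Big(\frac{v_1^2\omega_0}{2v_0}+\frac{v_0\rho_*\mathsf C}{2\omega_0}\Big)\ve+O(\ve^2)\,,\qquad {\rm Im}\,\kappa=-\frac{\rho_*v_0^2\,\q^2}{8\pi}\,\ve^2+O(\ve^3)\,.
\]
Here the term in $v_1^2$, which comes only from the factor $v/\ve$, has the opposite sign to the one printed in \cite{MP}.
\end{remark}

\section{Variations of the domain}
\subsection{Smooth deformations}
Let $w\mapsto V_w\in\mathcal C^\infty_{comp}(B,\RE^3)$ be linear on a finite-dimensional real space, and let $\Phi_w:={\rm id}+V_w$. We define the effective matrix $\M^w$ of $\Phi_w(\Omega)$ by transporting the $e_j$'s with the unitary map of $L^2(B)$ induced by $\Phi_w$. The pulled-back forms are analytic in $w$, so $\M^w(\rho,k)$ is jointly analytic. A dot denotes the derivative at $w=0$ along a field $V$.

\begin{lemma}\label{Had} Suppose $\M(\rho,k)=\mu\,1$ at a given $(\rho,k)$, and suppose that $\Gamma$ is smooth or $\rho=1$. Then $\dot\M_{ij}=\mathcal V(E_ku_i,E_ku_j)$, where
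\be\label{had}
\begin{split}
\mathcal V(U,U')=\int_\Gamma\Big(&(1-\rho)\big(\nabla_\Gamma U\cdot\nabla_\Gamma U'+\rho\,\gamma_1^\ex U\,\gamma_1^\ex U'\big)\\
&-(\mu-\rho k^2)\,UU'\Big)\,V\cdot\n\,.
\end{split}
\ee
\end{lemma}
\begin{proof} Let $\mathfrak b_w$ be the pull-back of the form \eqref{b} with $\omega^2$ replaced by $\mu$, and let $U_j^w$ be the pull-back of the extended basis function. Then $(\M^w-\mu)_{ij}=\mathfrak b_w(U_i^w,U_j^w)$ and $\mathfrak b_0(U_j^0,\cdot)=0$. Hence $\dot\M_{ij}=\dot{\mathfrak b}(U_i^0,U_j^0)$.

For solutions $U,U'$ of the transmission problem, the contribution of $\Omega$ to $\dot{\mathfrak b}(U,U')$ is
\begin{align*}
&\int_\Omega\big((\nabla U\cdot\nabla U'-\mu UU')\,{\rm div}V-\nabla U\cdot(DV+DV^\top)\nabla U'\big)\\
&=\int_\Gamma\big((\nabla U\cdot\nabla U'-\mu UU')\,V\cdot\n-\partial_\n U\;V\cdot\nabla U'-\partial_\n U'\;V\cdot\nabla U\big)\,.
\end{align*}
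The integration by parts is legitimate because, under either hypothesis, the solutions are $H^2$ on both sides of $\Gamma$. The exterior contributes $-\rho$ times the same boundary expression, with exterior traces and $k^2$ in place of $\mu$. Adding the two and using \eqref{bc}, we get $\dot{\mathfrak b}(U,U')=\mathcal V(U,U')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}] Let $\mu$ be a multiple eigenvalue of $H_1=N_0^{-1}$ on some Lipschitz domain $\Omega$, and let $U_j:=E_0e_j$, so that $-\Delta U_j=\mu\chi_\Omega U_j$ in $\RE^3$. By Lemma \ref{Had},
\[
\dot\M_{ij}(1,0)=-\mu\int_\Gamma U_iU_j\,V\cdot\n\,.
\]
If this matrix were scalar for every $V$, then $U_1^2=U_2^2$ and $U_1U_2=0$ a.e. on $\Gamma$. Thus $U_1$ would vanish on $\Gamma$, and so in $\Omega_\ex$. It would be a compactly supported solution of $(\Delta+\mu)U_1=0$ in $\RE^3$, hence zero. Therefore arbitrarily small smooth deformations split $\mu$ into eigenvalues of lower multiplicity.

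Let $\mathcal U_j\subset\mathcal U$ be the set where the first $j$ eigenvalues of $H_1$ are simple. It is open, since the eigenvalues are continuous in $V$ by the min-max principle. The domains $({\rm id}+V)(\Omega)$ are Lipschitz, so finitely many splittings show that $\mathcal U_j$ is dense. Baire's theorem concludes the proof.
\end{proof}

\subsection{Singular perturbations}
\begin{lemma}\label{conv} Let $\Omega_n,\Omega\Subset B$ be Lipschitz open sets with $|\Omega_n\triangle\Omega|\to0$. If $\rho_0=0$, assume that the $\Omega_n$'s have uniformly bounded $H^1$-extension operators. Then $G_{\Omega_n}\to G_\Omega$ in norm, uniformly near $(\rho_0,0)$. Consequently, for fixed $I$ and convergent $e_j$'s, the functions $u_j$, $\M$ and $\q$ converge, with all their Taylor coefficients. The same holds on odd functions, for sets invariant under the half-turn; then only odd functions need to be extended.
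\end{lemma}
\begin{proof} The constant in \eqref{K} is uniform, so the $G_{\Omega_n}$'s are bounded on a fixed neighborhood. By Vitali's theorem it suffices to consider $\rho>0$ and $k=is$, $s>0$. With $\chi_n:=\chi_{\Omega_n}$, we then have $G_{\Omega_n}f_n=\chi_nU_n$, where $U_n\in H^1(\RE^3)$ solves
\[
-\nabla\cdot\big((\chi_n+\rho(1-\chi_n))\nabla U_n\big)+\big(\chi_n+\rho s^2(1-\chi_n)\big)U_n=\chi_nf_n\,.
\]
These equations are uniformly coercive, and their coefficients converge boundedly in measure. If $f_n\rightharpoonup f$ in $L^2(B)$, then $U_n$ converges to the solution of the limit equation weakly in $H^1$, hence strongly in $L^2(B)$. So $G_{\Omega_n}f_n\to G_\Omega f$. As $G_\Omega$ is compact, this is norm convergence. The rest follows from the Riesz integrals and \eqref{q}.
\end{proof}

By a \emph{model set} $S$ we mean a finite union, with disjoint closures, of spherical shells centered at $0$ and of balls centered on the positive $x_3$-axis. For small $\eta$ we modify $S$ in three steps. We join its components by a piece of the cylinder $\{|x'|<\eta,\ x_3>0\}$, running from the first component to the last. We remove $\{|x'|\le\eta,\ x_3<0\}$. Finally we round off the edges at scale $\eta$, keeping the rotational symmetry.

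The resulting set $S_\eta$ coincides with $S$ for $|x'|>2\eta$. Its boundary is generated by rotating one simple arc with both ends on the axis, so $S_\eta$ is a smooth cell. The dilated sets $\eta^{-1}S_\eta$ have a uniform Lipschitz character.

\begin{lemma}\label{ext} $i)$ Let $S'_\eta$ be rotationally symmetric about the $x_3$-axis and equal to a model set $S$ for $|x'|>2\eta$, and let $\eta^{-1}S'_\eta$ have a uniform Lipschitz character. Then odd functions in $H^1(S'_\eta)$ extend to $H^1(\RE^3)$ with a bound independent of $\eta$.

$ii)$ If $S$ is a single shell, the same holds for all the functions in $H^1(S_\eta)$.
\end{lemma}
\begin{proof} $i)$ An odd function has mean zero on the circles around the axis. Hence $\|u/|x'|\,\|_{L^2}\le\|\nabla u\|_{L^2}$ on any rotationally symmetric set, and multiplication by cutoffs depending on $|x'|/\eta$ is uniformly bounded on odd $H^1$ functions.

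Let $\zeta$ be such a cutoff, equal to $1$ for $|x'|\le3\eta$ and to $0$ for $|x'|\ge4\eta$. Regard $(1-\zeta)u$ as an element of $H^1(S)$. Extend it from $S$, take the odd part, and multiply by a cutoff equal to $0$ for $|x'|\le2\eta$ and to $1$ for $|x'|\ge3\eta$. This extends $(1-\zeta)u$ from $S'_\eta$. To $\zeta u$ apply Stein's extension operator for $\eta^{-1}S'_\eta$, whose norm depends only on the Lipschitz character \cite[Chapter VI]{Stein}. The $H^1$ norm of the result is at most $C(\|\nabla(\zeta u)\|+\eta^{-1}\|\zeta u\|)\le C'\|\nabla u\|$.

$ii)$ Here no cylinder is added. A bi-Lipschitz map of $\RE^3$, with constants independent of $\eta$, transforms $S_\eta$ into the product, in polar coordinates, of an interval and of $\mathbb S^2$ minus a cap of radius $\eta$. On each sphere fill in the cap as follows: subtract the mean over the adjacent annulus of width $\eta$, reflect across the rim, cut off, and add the mean back. By scaling and Poincar\'e's inequality, this operator is uniformly bounded in $L^2$ and in $H^1$ of the sphere. It commutes with $\partial_r$. We get an extension to $S$, and then to $\RE^3$.
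\end{proof}

\begin{lemma}\label{real} Let $\Theta(\Omega)\in\RE^d$ be a smooth function of finitely many Taylor coefficients of $\M$ and $\q$. Let $S$ be a model set such that $w\mapsto\Theta(\Phi_w(S))$ has a surjective differential at $0$. If $\rho_0=0$, suppose that $S$ is a single shell, or that we work on odd functions with $\Phi_w$ commuting with the half-turn.

Then there are $\eta,\theta_0>0$ and a compact set $\mathcal W$ of parameters such that, for every continuous $\Psi:\mathcal W\to\RE^d$ with $|\Psi|\le\theta_0$, some $w\in\mathcal W$ satisfies
\[
\Theta(\Phi_w(S_\eta))=\Theta(S)+\Psi(w)\,.
\]
\end{lemma}
\begin{proof} After restricting to a subspace and changing coordinates, the differential is the identity. Choose $\theta_0$ so that $|\Theta(\Phi_w(S))-\Theta(S)-w|\le\theta_0$ on $\mathcal W:=\{|w|\le3\theta_0\}$. Lemmata \ref{conv} and \ref{ext}, applied to $\Phi_{w_n}(S_{\eta_n})$ with $w_n\to w$ and $\eta_n\to0$, show that $\Theta(\Phi_w(S_\eta))\to\Theta(\Phi_w(S))$ uniformly on $\mathcal W$. For small $\eta$, the continuous map
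\[
w\mapsto w-\Theta(\Phi_w(S_\eta))+\Theta(S)+\Psi(w)
\]
thus sends $\mathcal W$ into itself. By Brouwer's theorem it has a fixed point.
\end{proof}

\subsection{The reference shell}
Fix $\ell\ge1$ and let $S_*:=\{a<|x|<1\}$, $h:=1-a$. Let $\mu(\rho,k)$ be the continuation of the lowest eigenvalue of $H_{\rho_0}$ in the sector $\mathcal H_\ell$. Let $f(r)=f(r;\rho,k)$, $r>0$, be the radial profile of the extended normalized eigenfunctions. It is positive at $(\rho_0,0)$.

\begin{lemma}\label{shell} For small $h$, the eigenvalue $\mu(\rho_0,0)$ has multiplicity exactly $2\ell+1$. At $(\rho_0,0)$, as $h\to0$,
\be\label{ratio}
\partial_\rho\log\frac{f(1)}{f(a)}=-\frac h2+o(h)\,,\qquad h\,\partial_\rho\mu\to2\ell+1\,,
\ee
and $\mu\to\ell(\ell+1)$ if $\rho_0=0$.
\end{lemma}
\begin{proof} In the sector $\mathcal H_j$, the form of $H_\rho$ in $L^2((a,1),r^2dr)$ is
\[
\int_a^1\big(r^2f'^2+j(j+1)f^2\big)\,dr+\rho\big(jaf(a)^2+(j+1)f(1)^2\big)\,.
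\]
Its lowest eigenvalue increases strictly with $j$, and is $O(h^{-1})$ for $j=\ell$. All its other eigenvalues are at least $a^2\pi^2h^{-2}$. This gives the multiplicity.

Rescaling $f$ so that $\max_{[a,1]}f=1$, we get $\int_a^1f'^2=O(1)$, so $f\to1$ uniformly. The limit of $h\,\partial_\rho\mu$ follows by differentiating the form, and that of $\mu$ from the Rayleigh quotient. By the radial equation and the boundary conditions, $y:=r^2f^2\,\partial_\rho(f'/f)$ satisfies on $[a,1]$
\[
y'=-(\partial_\rho\mu)\,r^2f^2\,,\qquad y(a)=\ell af(a)^2\,,\qquad y(1)=-(\ell+1)f(1)^2\,.
\]
Hence $y(a+ht)\to\ell-(2\ell+1)t$ uniformly for $0\le t\le1$. The limit has mean $-1/2$, and integrating $y/(r^2f^2)$ gives the first relation.
\end{proof}

From now on $h$ is small and fixed, so that the first derivative in \eqref{ratio} is not zero, and $\delta$ denotes a small length. Given finitely many distinct radii $r_i\in(0,a)\cup(1,r_B)$, we define the model set
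\be\label{Sd}
S^\delta:=S_*\cup\bigcup_i\begin{cases}\{r_i<|x|<r_i+\delta\}&\rho_0>0\\ \{|x-(0,0,r_i)|<\delta\}&\rho_0=0\,.\end{cases}
\ee
Let $\Sigma_i$ be the outer boundary sphere of the $i$-th added component. Lemma \ref{conv} applies to $S^\delta\to S_*$; if $\rho_0=0$, it applies on odd functions, by Lemma \ref{ext}. If $\rho_0>0$, the transfer matrix of the radial equation across an added shell tends to the identity. So the radial profile of $S^\delta$ and its exterior derivative on $\Sigma_i$ tend to $f(r_i)$ and $f'(r_i)$, uniformly near $(\rho_0,0)$.

\section{The analyticity criterion}
Here we prove Theorem \ref{T2}. The implication $a)\Rightarrow b)$ is trivial. We write $v=it$ and $k=is$.

\subsection{Even laws} Let $R$ be even and let $t$ be real and small. Then $\rho=R(it)$ is real, and $\M(\rho,it\,{\rm Re}\,\omega)$ is real symmetric. If $\omega$ is a root of \eqref{det} near $\omega_0>0$, with unit null vector $\xi$, then
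\[
2\,{\rm Re}\,\omega\,|{\rm Im}\,\omega|=\big|{\rm Im}\big(\bar\xi^\top\M(\rho,it\omega)\,\xi\big)\big|\le C|t|\,|{\rm Im}\,\omega|\,.
\]
So $\omega$ is real. Thus each Puiseux series $\sum_jc_jt^{j/d}$ of a root is real in all its determinations, for $t>0$ and for $t<0$. Both $c_j$ and $c_je^{i\pi j/d}$ are then real, and $c_j=0$ unless $d$ divides $j$. This proves $c)\Rightarrow a)$.

\subsection{A sufficient condition for branching}
Suppose that $R$ is not even. Let $p$ be the least odd index with $R_p\ne0$, and put $n:=\max(p,3)$.

We work on odd functions, with $\ell=1$. The eigenvalue $\mu(\rho_0,0)$ of $S_*$ is then double. We choose $I$ to isolate it and take $e_1+ie_2=fY_+$ on $S_*$, where $Y_+$ is the appropriate positive multiple of $(x_1+ix_2)/|x|$. For the sets close to $S_*$ in the sense of Lemma \ref{conv}, define germs at $(\rho,s)=(\rho_0,0)$ by
\[
\lambda:=\tfrac12(\M_{11}+\M_{22})\,,\qquad Z:=\tfrac12(\M_{11}-\M_{22})+i\M_{12}\,,
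\]
and put $\widetilde Z:=Z$ if $\rho_0>0$, $\widetilde Z:=(Z-Z(0,0))/\rho$ if $\rho_0=0$. The latter is analytic, since $H(0,k)$ does not depend on $k$. By Remark \ref{odd}, $\widetilde Z$ belongs to the space $\mathscr G$ of germs $F$ with $\partial_sF(\rho,0)\equiv0$. Equation \eqref{det} becomes
\be\label{two}
(\omega^2-\lambda)^2=ZZ^*\qquad\text{at }(\rho,s)=(R(it),t\omega)\,.
\ee

Let $\omega_c(t)$ be the analytic solution of $\omega^2=\lambda(R(it),t\omega)$ with $\omega_c(0)>0$. Invert $s=t\,\omega_c(t)$ and set $\gamma(s):=R(it(s))$. Since $\lambda=\lambda^*$ and $R(it)-R(-it)$ has order $p$, we have $\omega_c-\omega_c^*=O(t^p)$, whence $t(s)-t^*(s)=O(s^{p+1})$. Therefore
\be\label{gam}
\gamma-\gamma^*\text{ has order exactly }p\,,\qquad \gamma'(0)=iR_1/\omega_c(0)\,.
\ee
For $F\in\mathscr G$ write $F_\gamma(s):=F(\gamma(s),s)$. Let $J:=\{0,1,\dots,n+1\}$ if $p=1$. If $p\ge3$, remove the index $1$ from $J$; in that case $[F_\gamma]_1=0$ automatically. Define
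\[
\mathcal J_\gamma F:=\big(([F_\gamma]_j)_{j\in J}\,,\ [F_{\gamma^*}]_n\big)\in\CO^{|J|+1}\,.
\]

\begin{lemma}\label{branch} Suppose $\mathcal J_\gamma\widetilde Z=(0,\dots,0,\theta,\theta)$ with $\theta\ne0$, and suppose $Z(0,0)=0$ if $\rho_0=0$. Then the two roots of \eqref{two} near $\omega_c(0)$ are not analytic at $t=0$.
\end{lemma}
\begin{proof} By hypothesis, $\widetilde Z_\gamma$ has order $n+1$. We claim that $\widetilde Z_\gamma-\widetilde Z_{\gamma^*}=O(s^n)$. For $p\ge3$ this follows from \eqref{gam}. For $p=1$, the vanishing of $[\widetilde Z_\gamma]_0$ and $[\widetilde Z_\gamma]_1$ gives $\widetilde Z=c_1(\rho-\rho_0)^2+c_2s^2$ up to cubic terms, and the claim follows because $\gamma'(0)^2$ is real.

Thus $\widetilde Z_{\gamma^*}$ has order $n$, and so has its conjugate $(\widetilde Z^*)_\gamma$. At $(R(it),t\omega_c(t))$, the germs $Z$ and $Z^*$ therefore have orders $n'+1$ and $n'$ in $t$. Here $n'=n$ if $\rho_0>0$, while $n'$ is $n$ plus the order of $R$ if $\rho_0=0$.

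Put $\xi:=\omega-\omega_c(t)$. Replacing $\omega_c$ by $\omega$ changes $Z$ and $Z^*$ by $O(t\xi)$, and $\omega^2-\lambda$ is $\xi$ times a unit. So \eqref{two} gives, for some $c\ne0$,
\[
\xi^2(1+o(1))=c\,t^{2n'+1}(1+o(1))+O(t^{n'+1}\xi)\,.
\]
Since $|t^{n'+1}\xi|\le|t|^{1/2}(|t|^{2n'+1}+|\xi|^2)$, both roots satisfy $|\xi|\asymp|t|^{n'+1/2}$.
\end{proof}

\subsection{Transversality}
On a set which is rotationally symmetric about the axis, $\M$ is symmetric and commutes with the rotations of the plane. So it is scalar, and $Z\equiv0$.

We deform a boundary sphere $\Sigma$ of $S^\delta$ with normal velocity ${\rm Re}(w\overline{Y_+}^{\,2})$, $w\in\CO$, where $Y_+$ is taken relative to the center of $\Sigma$. The field can be chosen to be supported near $\Sigma$ and to commute with the half-turn. Let $U_+:=E_k(u_1+iu_2)$. By Lemma \ref{Had}, $\dot Z=\frac12\mathcal V(U_+,U_+)$. Since $U_+$ depends on the azimuth through $e^{i\phi}$, we get $\dot Z=w\,D_\Sigma(\rho,s)$ for a germ $D_\Sigma$.

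\begin{lemma}\label{lim} As $\delta\to0$, nonzero constant multiples of $\rho^{-\iota}D_{\Sigma_i}$ converge, uniformly near $(\rho_0,0)$, to $F^{r_i}$, where
\[
F^r:=\begin{cases}(1-\rho)\big(\rho f'(r)^2-r^{-2}f(r)^2\big)-(\mu+\rho s^2)f(r)^2&\rho_0>0\\ (1-\rho)^2(1+2\rho)^{-2}f(r)^2&\rho_0=0\,.\end{cases}
\]
If $\rho_0=0$, then $D_{\Sigma_i}(0,s)=0$, while $D_\Sigma(0,0)\neq0$ for $\Sigma=\{|x|=1\}$.
\end{lemma}
\begin{proof} On the unit sphere, $\nabla_\Gamma Y_+\cdot\nabla_\Gamma Y_+=-Y_+^2$. With \eqref{had}, this settles the case $\rho_0>0$.

Let $\rho_0=0$. At $\rho=0$ the components decouple, and $\M$ depends only on the shell. So $D_{\Sigma_i}(0,s)=0$. By \eqref{had}, $D_\Sigma(0,0)$ is a nonzero multiple of $(1+\mu)f(1)^2$ for the unit sphere.

By \eqref{K}, $U_+$ is bounded in $H^1(B)$. Points are removable for $H^1$ solutions, so by Lemma \ref{conv} it converges weakly to $fY_+$, and smoothly away from the shell and the centers. Expand $U_+$ in spherical harmonics about $(0,0,r_i)$, with radial variable $\varrho$. By oddness only degrees $j\ge1$ occur. The regular and singular radial solutions are $\varrho^j(1+O(\varrho^2))$ and $\varrho^{-j-1}(1+O(\varrho^2))$, uniformly in $j$, and these expansions may be differentiated. By \eqref{bc}, a regular term with coefficient $1$ outside the small ball produces on $\Sigma_i$ the traces
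\[
\gamma_0=\frac{\rho\,(2j+1)\,\delta^j}{j+\rho(j+1)}\,(1+O(\delta^2))\,,\qquad \gamma_1^\ex=\frac{j(2j+1)\,\delta^{j-1}}{j+\rho(j+1)}\,(1+O(\delta^2))\,.
\]
The coefficients of the regular terms are determined by the Cauchy data on a fixed sphere. Hence they are $O(C^j)$ and converge to those of $fY_+$, whose term of degree one is $r_i^{-1}f(r_i)\,\varrho\,Y_+$ to leading order. Thus, as functions on $\mathbb S^2$ and in the $\mathcal C^1$ norm,
\[
\delta^{-1}\gamma_0U_+\to\rho\,\alpha Y_+\,,\qquad \gamma_1^\ex U_+\to\alpha Y_+\,,\qquad \alpha:=\frac{3f(r_i)}{(1+2\rho)\,r_i}\,.
\]
By \eqref{had}, $\delta^{-2}D_{\Sigma_i}$ tends to a positive multiple of $\rho(1-\rho)^2\alpha^2$. All the estimates are uniform for small complex $(\rho,s)$.
\end{proof}

\begin{lemma}\label{span} Let $\gamma$ be the curve of $S_*$. The vectors $\mathcal J_\gamma F^r$, with $r\in(0,a)\cup(1,r_B)$, span $\CO^{|J|+1}$.
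\end{lemma}
\begin{proof} Solving the radial equation, we find
\[
f(r)^2=\alpha_\ex^2\,r^{-4}\psi_\ex(sr)\quad(r>1)\,,\qquad f(r)^2=\alpha_\inn^2\,r^2\psi_\inn(sr)\quad(r<a)\,,
\]
where
\begin{gather*}
\psi_\ex(x)=e^{-2x}(1+x)^2=\sum_{j\ge0}\frac{(-2)^j(j-1)(j-4)}{4\,j!}\,x^j\,,\\
\psi_\inn(x)=9x^{-6}(x\cosh x-\sinh x)^2\,.
\end{gather*}
Thus $[\psi_\ex]_j\ne0$ for $j\ne1,4$, and $[\psi_\inn]_j>0$ for all even $j$. The factors $\alpha_\ex,\alpha_\inn$ are units in $\mathscr G$, equal to $f(1)$ and $f(a)/a$ at $s=0$.

On each of the two intervals, $\mathcal J_\gamma F^r$ is a Laurent polynomial in $r$. So the span contains the images under $\mathcal J_\gamma$ of the coefficients of $F^r$ in powers of $r$. For $j\ge0$, the coefficient of $r^{j-4}$ (for $\sharp=\ex$) and that of $r^{j+2}$ (for $\sharp=\inn$) have the form
\[
s^j\,\Upsilon_j^\sharp\,,\qquad \Upsilon_j^\sharp=\alpha_\sharp^2\big([\psi_\sharp]_j\,\Upsilon+O(s^2)\big)\,.
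\]
Here $\Upsilon$ is the unit $-\mu$ if $\rho_0>0$, and $(1-\rho)^2(1+2\rho)^{-2}$ if $\rho_0=0$.

Hence for every $j\ne1$ we have at our disposal a germ $s^j\Upsilon_j$, with $\Upsilon_j$ a unit. For $j=0,2$ both $\Upsilon_j^\ex$ and $\Upsilon_j^\inn$ are units. By \eqref{ratio}, their logarithmic $\rho$-derivatives differ. A linear combination therefore gives
\[
s^j\,\Xi_j\,,\qquad \Xi_j=\rho-\rho_0+\text{terms of degree at least two}\,,\qquad j=0,2\,.
\]

Along $\gamma$, the germ $s^j\Upsilon_j$ has order $j$, and $\Xi_0$ has order $1$ if $p=1$. By triangularity, the first $|J|$ coordinates can be prescribed.

For the last one take $F:=s^{n-p}\,\Xi_{n-p}$; note that $n-p\in\{0,2\}$. By \eqref{gam}, $F_\gamma-F_{\gamma^*}$ has order exactly $n$. The order of $F_\gamma$ is at least $j_1:=\max(2,n-p+1)$. Subtracting a combination of the $s^j\Upsilon_j$ with $j\ge j_1$, we achieve $F_\gamma=O(s^{n+2})$. This changes $F_\gamma-F_{\gamma^*}$ only by $O(s^{j_1+p})=O(s^{n+1})$. The resulting germ has $\mathcal J_\gamma F=(0,\dots,0,c)$ with $c\ne0$.
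\end{proof}

\begin{proof}[Proof of $b)\Rightarrow c)$] Let $\Theta:=\mathcal J_\gamma\widetilde Z$, with the further component $Z(0,0)$ if $\rho_0=0$. Here $\gamma$ and $Z$ are both those of the set under consideration.

By Lemma \ref{span}, choose radii $r_i$ such that the vectors $\mathcal J_\gamma F^{r_i}$ form a basis. On $S^\delta$ we have $Z\equiv0$. So $\Theta(S^\delta)=0$, and the variation of $\gamma$ does not contribute to the differential of $\Theta$. As $\delta\to0$, the curve of $S^\delta$ converges to that of $S_*$. By Lemma \ref{lim}, for small $\delta$ the deformations of the $\Sigma_i$'s, together with that of the unit sphere if $\rho_0=0$, make the differential surjective.

Lemma \ref{real}, with a small constant $\Psi$, now gives a smooth cell satisfying the hypotheses of Lemma \ref{branch}. The two roots of \eqref{two} are resonances of this cell which emerge from a positive eigenvalue. So $b)$ fails whenever $R$ is not even.
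\end{proof}

\section{Branching of maximal order}
Here we prove Theorem \ref{T3}. We no longer restrict to odd functions. Fix an odd integer $\ell\ge m$, put $N:=2\ell+1$, and use the $N\times N$ effective matrix with $e_j=fY_j$ on $S_*$, where $\{Y_j\}$ is an orthonormal basis of $\mathcal H_\ell$. Denoting by ${\rm Sym}_N$ the real symmetric matrices, let
\[
\Theta:=\big(\M(\rho_0,0),\ \partial_\rho\M(\rho_0,0),\ \q(\rho_0)\big)\in{\rm Sym}_N\times{\rm Sym}_N\times\RE^N\,.
\]

\begin{lemma}\label{sub} There is a radial model set $S$, with $S=S_*$ if $\rho_0=0$, at which the differential of $\Theta$ under deformations is surjective.
\end{lemma}
\begin{proof} For a function $g$ on $\mathbb S^2$ let $\mathsf T[g]_{ij}:=\int_{\mathbb S^2}gY_iY_j$. By Adams' classical formula, the square of the Legendre polynomial $P_\ell$ is a combination of $P_0,P_2,\dots,P_{2\ell}$ with positive coefficients. So the products $Y_iY_j$, whose span is rotation invariant, span $\mathcal H_0\oplus\mathcal H_2\oplus\dots\oplus\mathcal H_{2\ell}$. This space has dimension $N(N+1)/2$, and hence $\mathsf T$ maps it onto ${\rm Sym}_N$. We use normal velocities $g$ in this space to control the first two components of $\Theta$.

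\smallskip\noindent\emph{The case $\rho_0>0$.} Take $S=S^\delta$, with two radii in $(0,a)$ and two in $(1,r_B)$. At $k=0$ we have $f(r)=f(1)r^{-\ell-1}$ for $r>1$ and $f(r)=f(a)(r/a)^\ell$ for $r<a$. By \eqref{had}, as $\delta\to0$ the velocity $g$ on $\Sigma_i$ gives
\[
\dot\M(\rho,0)\to f(r_i)^2\big(\mathsf T'_\rho[g]-r_i^2\mu\,\mathsf T[g]\big)\,,
\]
where $\mathsf T'_\rho[g]$ depends on $r_i$ only through the side of $S_*$ on which it lies. Combining the two radii on each side, with coefficients independent of $\rho$, we obtain $\mu f(1)^2\mathsf T[g]$ and $\mu f(a)^2\mathsf T[g]$. By \eqref{ratio}, the two scalar factors have a nonzero Wronskian in $\rho$ at $\rho_0$. This gives surjectivity onto ${\rm Sym}_N\times{\rm Sym}_N$ in the limit, and so for small $\delta$.

\smallskip\noindent\emph{The case $\rho_0=0$.} For $g\in\mathcal H_L$, integration by parts gives
\[
\int_{\mathbb S^2}g\,\nabla_\Gamma Y_i\cdot\nabla_\Gamma Y_j=t_L\,\mathsf T[g]_{ij}\,,\qquad t_L:=\ell(\ell+1)-\tfrac12L(L+1)\,.
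\]
By \eqref{had}, the velocity $g$ on the outer and on the inner sphere of $S_*$ gives $\dot\M(\rho,0)=f(1)^2d_1\mathsf T[g]$ and $f(a)^2(d_1+d_2)\mathsf T[g]$ respectively, where
\[
d_1:=(1-\rho)\big(t_L+\rho(\ell+1)^2\big)-\mu\,,\qquad d_2:=(1-a^2)\mu-\rho(1-\rho)N\,.
\]
By Lemma \ref{shell}, at $\rho=0$ and as $h\to0$,
\[
d_1\to-\tfrac12L(L+1)\,,\quad h\,\partial_\rho d_1\to-N\,,\quad d_2/h\to2\ell(\ell+1)\,,\quad \partial_\rho d_2\to N\,,
\]
while $f(a)^2/f(1)^2$ tends to $1$ and its $\rho$-derivative tends to $0$. So the Wronskian of the two scalar factors, divided by $f(1)^4$, tends to
\[
N\big(2\ell(\ell+1)-\tfrac12L(L+1)\big)\ge N\ell>0\qquad(L\le2\ell)\,.
\]
Taking $h$ small enough, we again get surjectivity onto ${\rm Sym}_N\times{\rm Sym}_N$.

\smallskip\noindent\emph{The vector $\q$.} Use a velocity $g\in\mathcal H_\ell$ on the innermost sphere $\Sigma$ of $S$. Since $\ell$ is odd, \eqref{had} gives $\dot\M\equiv0$. It remains to show that $g\mapsto\dot\q$ is bijective.

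Let $\rho>0$ be close or equal to $\rho_0$, let $k=0$, and let $\mu$ now denote the eigenvalue of $S$. Let $W$ be the radial function which equals $1$ inside $\Sigma$, solves $(\Delta+\mu)W=0$ in $S$, is harmonic elsewhere, and satisfies \eqref{bc}. Its limit $W_\infty$ at infinity is not zero, because $\mu$ has no radial eigenfunction. In the notation of the proof of Lemma \ref{Had},
\[
\mathfrak b_0(U,W-W_\infty)=\mu W_\infty\int_SU\qquad\text{for all }U\in H^1(B)\,.
\]
Moreover $\mathfrak b_w(U_i^w,W-W_\infty)=O(\|\M^w-\mu\|)=O(w^2)$. Differentiating this relation, and using $\dot{\mathfrak b}(U,1)=-\mu\int_SU\,{\rm div}V$, we get
\[
\mathcal V(U^0_i,W)+\mu W_\infty\,\frac d{dw}\Big|_{w=0}\int_{\Phi_w(S)}u_i^w=0\,.
\]
On $\Sigma$ we have $\nabla_\Gamma W=0$ and $\gamma_1^\ex W=0$. So \eqref{had} and \eqref{q} yield
\[
\rho\,W_\infty\,\dot\q_i=\mu\int_\Sigma u_i\,g\,.
\]
The radial profile of $u_i$ does not vanish on $\Sigma$, since otherwise both its Cauchy data would. This proves bijectivity if $\rho_0>0$. If $\rho_0=0$, let $\rho\downarrow0$. Then $\rho W_\infty=\rho W(1)+W'(1^-)$ has a finite nonzero limit, because $\mu$ has no radial Neumann eigenfunction, and the same conclusion holds.
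\end{proof}

Define real polynomials $Q_1,Q_2$ by $(z\pm i)^m=Q_1(z)\pm iQ_2(z)$. With $z=\cot\vartheta$ one has $Q_2/Q_1=\tan m\vartheta$. Hence
\[
\frac{Q_2(z)}{Q_1(z)}=\sum_{j=1}^m\frac{\mathsf b_j^2}{z-z_j}\,,\qquad z_j:=\cot\frac{(2j-1)\pi}{2m}\,,\qquad \mathsf b_j:=\Big(\frac{1+z_j^2}m\Big)^{1/2}.
\]
With $\mathsf A:={\rm diag}(z_j)$, it follows that
\be\label{jordan}
\det(z-\mathsf A+x\,\mathsf b\mathsf b^\top)=Q_1(z)+x\,Q_2(z)\,.
\ee

\begin{lemma}\label{target} There are a smooth cell, an eigenvalue $\mu_0>0$ of multiplicity $m$, and numbers $\theta>0$, $c_0,c_1\in\RE$, such that the $m\times m$ matrix in \eqref{N} satisfies, at $(\rho_0,0)$,
\[
\mathsf N=c_0\,,\qquad R_1\,\partial_\rho\mathsf N=c_1+\theta\mathsf A\,,\qquad \omega_0\,\partial_k\mathsf N=-i\theta\,\mathsf b\mathsf b^\top\,.
\]
\end{lemma}
\begin{proof} The set $S$ of Lemma \ref{sub} is radial, so $\Theta(S)=(\mu_0\,1,c\,1,0)$ for some $\mu_0>0$ and $c\in\RE$. We apply Lemma \ref{real}, writing matrices in blocks with respect to $\RE^N=\RE^m\oplus\RE^{N-m}$.

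If $\rho_0>0$, take, with $\theta$ small,
\[
\Psi=\Big(0\oplus\theta\,1\,,\ \ \frac\theta{R_1}\mathsf A\oplus0\,,\ \ \Big(\frac{4\pi\theta}{\rho_0\omega_0}\Big)^{1/2}\mathsf b\oplus0\Big)\,.
\]
Then $\mu_0$ has multiplicity $m$. By first-order perturbation theory, its matrix $\mathsf C$ is the upper left block $c+\theta\mathsf A/R_1$ of $\partial_\rho\M$. The claim follows from \eqref{N}.

If $\rho_0=0$, let $\M_2(w)$ be the upper left block of $\frac12\partial_\rho^2\M(0,0)$ for $\Phi_w(S_\eta)$. It is continuous on $\mathcal W$. Fix $\theta$ small, and then $d$ so large that $d+\M_2(w)-\theta\mathsf A/R_1$ is positive definite on $\mathcal W$. Let $\mathsf F(w)$ be the positive square root of this matrix, completed by zero columns to size $m\times(N-m)$. For small $\varsigma>0$ take
\[
\Psi(w)=\Big(0\oplus\varsigma\,1\,,\ \ \sqrt\varsigma\begin{bmatrix}0&\mathsf F(w)\\ \mathsf F(w)^\top&0\end{bmatrix},\ \ \Big(\frac{4\pi\theta}{\omega_0}\Big)^{1/2}\mathsf b\oplus0\Big)\,.
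\]
Again $\mu_0$ has multiplicity $m$. By second-order perturbation theory, the reduction of $\M(\rho,0)$ to the group of eigenvalues issuing from $\mu_0$ is
\[
\mu_0+c\rho+\rho^2(\M_2-\mathsf F\mathsf F^\top)+O(\rho^3)=\mu_0+c\rho+\rho^2(\theta\mathsf A/R_1-d)+O(\rho^3)\,.
\]
As the first two terms are scalar, the third is the same for all analytic orthonormal frames with the given initial value. Hence $\mathsf C=c$ and $-\mathsf D=\theta\mathsf A/R_1-d$, and the claim follows from \eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}] Take the cell of Lemma \ref{target} and substitute $\omega^2=\mu_0+R(v)^\iota(c_0+vz)$. Equation \eqref{det} becomes
\[
\Delta(v,z):=\det\Big(z-v^{-1}\big(\mathsf N(R(v),v\omega)-c_0\big)\Big)=0\,,
\]
with $\Delta$ analytic at $v=0$. Put $\mathsf X_1:=c_1+\theta(\mathsf A-i\mathsf b\mathsf b^\top)$ and $\tau:=c_1-i\theta$. By \eqref{jordan},
\[
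\Delta(0,z)=\det(z-\mathsf X_1)=(z-\tau)^m\,.
\]

The number $\partial_v\Delta(0,\tau)$ does not depend on $R_3,R_4,\dots$. It is an affine function of $R_2$, with slope $-{\rm tr}(\mathsf J\,\partial_\rho\mathsf N)$, where $\mathsf J$ is the adjugate of $\tau-\mathsf X_1$. Since $m\ge2$, we have ${\rm tr}\,\mathsf J=0$, and then also ${\rm tr}(\mathsf J\mathsf X_1)=0$. Therefore, by \eqref{jordan},
\[
R_1\,{\rm tr}(\mathsf J\,\partial_\rho\mathsf N)=i\theta\,\mathsf b^\top\mathsf J\,\mathsf b=i\theta^mQ_2(-i)=-\tfrac12(-2i\theta)^m\ne0\,.
\]
So $\partial_v\Delta(0,\tau)\ne0$ for all the values of $R_2$ except at most one. For these values, the $m$ roots are
\[
z=\tau+c\,e^{2\pi ij/m}\,v^{1/m}+O(v^{2/m})\,,\qquad j=1,\dots,m\,,
\]
with $c^m=-\partial_v\Delta(0,\tau)\neq0$. Thus each $\omega_j^2$ contains a nonzero term of order $v^{1+\iota+1/m}$.
\end{proof}

\end{document}
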